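\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sing}{\mathcal{S}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Singular components of the two-convex level set flow]{A short proof of the stability of singular components of the two-convex level set flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo showed that a mean-convex level set flow is stable away from its singularities. For a two-convex flow with finitely many singular times, he also showed that the singular set consists of finitely many points and $C^1$ curves, whose types persist under suitable perturbations. We give short proofs of these three theorems, based on the gradient flow of the arrival time and one inequality near the singular set. One hypothesis of the last theorem turns out to be unnecessary, and the initial hypersurfaces need only converge in $C^2$.
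\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega_0\subset\R^n$, $n\geq3$, be a bounded domain whose boundary $\Sigma_0$ is a smooth connected hypersurface. Suppose that $\Sigma_0$ is \textbf{mean-convex}, that is, $H>0$ for the inward normal. Its \textbf{level set flow} (LSF) $\{\Sigma_t\}$, constructed in \cite{CGG} and \cite{ES}, then visits each point of $\bar\Omega_0$ exactly once. Thus $\Sigma_t=\{u=t\}$ for a continuous function $u$ on $\bar\Omega_0$, the \textbf{arrival time}. By \cite{CM3}, $u$ is twice differentiable in $\Omega_0$, and the \textbf{singular set} of the flow is
\[
\Sing=\{x\in\Omega_0:\nabla u(x)=0\}.
\]
The \textbf{singular times} are the critical values of $u$.

Consider smooth closed hypersurfaces $\Sigma_0^k$ that converge to $\Sigma_0$ in $C^2$, meaning that they are normal graphs over $\Sigma_0$ of functions $f_k$ with $\|f_k\|_{C^2}\to0$. They are mean-convex for large $k$, and we denote the associated objects by $\Omega_0^k$, $\Sigma_t^k$, $u^k$ and $\Sing^k$. We shall reprove the three theorems of Guo \cite{G2}, where the convergence is assumed to be in $C^4$. The first concerns the regular part of the flow.

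\begin{thm}\label{thm:regular}
The flows $\{\Sigma_t^k\}$ converge locally smoothly to $\{\Sigma_t\}$ in $(\Omega_0\setminus\Sing)\times(0,\infty)$.
\end{thm}

The proof is in Section \ref{sec:regular}. For the other two theorems we assume that $\Sigma_0$ is \textbf{two-convex}: its two smallest principal curvatures have positive sum. Every tangent flow at a singular point is then a shrinking sphere or a shrinking $S^{n-2}\times\R$ (see \cite{W2}, \cite{W3}, \cite{CHN} and \cite[Section 1.7]{HK}). By \cite{CM3}, the Taylor expansion of $u$ at $p\in\Sing$ is accordingly
\begin{equation}\label{eq:taylor}
u(p+x)-u(p)=-\frac{|x|^2}{2(n-1)}+o(|x|^2)
\quad\text{or}\quad
-\frac{\dist(x,L_p)^2}{2(n-2)}+o(|x|^2),
\end{equation}
where $L_p$ is a line through the origin, the \textbf{axis} at $p$. The point $p$ is called \textbf{round} in the first case and \textbf{cylindrical} in the second. A round point is a strict local maximum and an isolated critical point of $u$.

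\begin{thm}\label{thm:structure}
Suppose that $\Sigma_0$ is two-convex and that its LSF has finitely many singular times. Then $\Sing$ has finitely many components, and each is a point or a compact embedded $C^1$ curve, with or without endpoints.
\end{thm}

This is proved in Section \ref{sec:structure}. To describe the types of the components, define an \textbf{exit} of $p\in\Sing$ to be a limit of vectors $(x_i-p)/|x_i-p|$ with $x_i\to p$ and $u(x_i)>u(p)$. By (\ref{eq:taylor}), a round point has no exits, and the exits of a cylindrical point lie in its axis. A singular point is a local maximum, a \textbf{one-sided saddle} or a \textbf{two-sided saddle} according as it has zero, one or two exits. As in \cite{G2}, a component of $\Sing$ is of
\begin{enumerate}
\item the \textbf{vanishing type} if it is a local maximum point, a closed curve, or an arc with local maxima at both ends;
\item the \textbf{splitting type} if it is a two-sided saddle, or an arc with saddles at both ends;
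\item the \textbf{bumpy type} if it is a one-sided saddle, or an arc with a saddle at exactly one end.
\end{enumerate}
We write $\Sing_j$ for the components and $\Sing_j^\delta$ for their open $\delta$-neighborhoods. The main theorem is the following.

\begin{thm}\label{thm:types}
Let $\Sigma_0$ be as in Theorem \ref{thm:structure}, and let $\delta>0$ be so small that the sets $\Sing_j^\delta$ are pairwise disjoint. Assume that, for all large $k$ and all $j$,
\begin{enumerate}
\item $u^k$ takes at most one value on $\Sing^k\cap\Sing_j^\delta$;
\item $\Sing^k\cap\Sing_j^\delta\neq\emptyset$ if $\Sing_j$ is of the bumpy type.
\end{enumerate}
Then, for all large $k$, $\{\Sigma_t^k\}$ is a two-convex LSF, $\Sing^k\subset\bigcup_j\Sing_j^\delta$, and each $\Sing^k\cap\Sing_j^\delta$ is a single component of $\Sing^k$, of the same type as $\Sing_j$.
\end{thm}

The proof is in Section \ref{sec:types}. The original statement has a further hypothesis, on the direction of $\nabla u$ near the ends of each splitting component \cite[Assumption 4.12]{G2}. We do not need it.

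Theorems \ref{thm:structure} and \ref{thm:types} will follow from two facts. First, the gradient flow joins all nearby singular points inside one superlevel set (Lemma \ref{lem:connected}). Second, a neighborhood of a singular arc can be sliced so that every cylindrical point, of the given flow or of a perturbed one, is the strict maximum of the arrival time on its slice (Lemma \ref{lem:tube}). A connected set cannot skip a slice, and this leaves no room for gaps in the singular set. These facts replace the induction over singular times and the continuity arguments in regions with boundary in \cite{G2}. They also let us treat the splitting and bumpy types together.

The analytic results that we quote are all used in \cite{G2} as well. The main ones are the Haslhofer--Kleiner curvature estimate \cite{HK} and Colding and Minicozzi's theorems on the arrival time \cite{CM3} and on uniqueness of cylindrical blowups \cite{CM1}, \cite{CM2}. Several ideas also have earlier sources. Maximizing $u$ on slices transverse to the axis goes back to \cite{CM4} and is used in \cite{G1} and \cite{G2}. Lemma \ref{lem:chord} is a version, for sequences of flows, of the Reifenberg property in \cite{CM2}; compare \cite[Proposition 4.7]{G2}. Lemma \ref{lem:connected} localizes the deformation lemma of Morse theory \cite[Section 3]{M}, whose vector field also appears in \cite[Lemma 3.6]{G2}. The interior maximum argument in Lemma \ref{lem:slices} is that of \cite[Lemma 3.7]{G2}.

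Recently Fang, Han and Wang \cite{FHW} obtained a much stronger form of Theorem \ref{thm:structure}, by a long analysis leading to a {\L}ojasiewicz inequality: finiteness of the singular times is automatic, and the curves are analytic circles. We do not use their result, so arcs are allowed below. For the stability of nondegenerate cylindrical singularities, see \cite{SX} and \cite{CDS}.

\section{Stability away from the singular set}\label{sec:regular}

In this section $\Sigma_0$ is only assumed to be mean-convex. We recall the facts we need in Section \ref{sec:facts} and prove Theorem \ref{thm:regular} in Section \ref{sec:convergence}. Throughout the paper we set $u^\infty=u$, and \emph{statements made for large $k$ include $k=\infty$}.

\subsection{Known estimates}\label{sec:facts}

The following hold for every mean-convex LSF.

\smallskip
(A) \cite{ES}, \cite{W1}. The sets $\{u\geq t\}\subset\bar\Omega_0$ form the level set flow of $\bar\Omega_0$. The level set flow of compact sets is a semigroup and preserves inclusions. The flow $\{\Sigma_t\}$ agrees with the classical flow for as long as the latter exists.

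\smallskip
(B) \cite[Theorem 1.1 and Corollary 2.2]{CM3}. The function $u$ is $C^{1,1}$ and twice differentiable in $\Omega_0$. On $\Sing$, the eigenvalues of $\nabla^2u$ lie in $[-1,0]$. Off $\Sing$, $u$ is smooth and $\nabla u=N/H$, where $N$ and $H$ are the inward normal and the mean curvature of the level set.

\smallskip
(C) \cite[Theorems 1.5 and 1.8]{HK}, building on \cite{A}. Suppose that $\Sigma_0$ is \textbf{$\alpha$-noncollapsed}: at each $x\in\Sigma_0$ it has an interior and an exterior tangent ball of radius $\alpha/H(x)$. Let $x\in\Omega_0\setminus\Sing$. Then $\{u\geq u(x)\}$ contains a ball of radius $\alpha/H(x)$, and the second fundamental form of the level set satisfies
\[
|\nabla_\Sigma^lA|(x)\leq C(n,\alpha,l)\,r^{-l-1}
\quad\text{for all }l\geq0,\quad\text{where }r=\min\{H(x)^{-1},\sqrt{u(x)}\}.
\]

\subsection{Convergence of the arrival times}\label{sec:convergence}

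Extend each $u^k$ by zero to $\R^n$.

\begin{prop}\label{prop:convergence}
The following hold.
\begin{enumerate}
\item $u^k\to u$ uniformly on $\R^n$.
\item On each compact subset of $\Omega_0$, the Hessians $\nabla^2u^k$ are uniformly bounded for large $k$, and $u^k\to u$ in $C^1$.
\item $u^k\to u$ in $C^\infty_{\mathrm{loc}}(\Omega_0\setminus\Sing)$.
\item $\Sing$ is compact, and each neighborhood of $\Sing$ contains $\Sing^k$ for large $k$.
\end{enumerate}
\end{prop}

\begin{proof}
By the $C^2$ convergence, for large $k$ the hypersurfaces $\Sigma_0^k$ have tangent balls of a fixed radius on both sides, and their mean curvatures have a common positive lower bound. So they are $\alpha$-noncollapsed for a single $\alpha$. They also lie in a ball of fixed radius $R$. The interior ball in (C) has radius at most $R$, so
\begin{equation}\label{eq:lipschitz}
|\nabla u^k|=1/H\leq\Lambda:=R/\alpha
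\end{equation}
at regular points. Hence $u^k$ is $\Lambda$-Lipschitz on $\R^n$.

(1) Let $\epsilon>\Lambda\sup|f_k|$. A point between $\Sigma_0$ and $\Sigma_0^k$ is within $\sup|f_k|$ of both, so $u$ and $u^k$ are less than $\epsilon$ there. Thus $\{u^k\geq\epsilon\}\subset\bar\Omega_0$ and $\{u\geq\epsilon\}\subset\bar\Omega_0^k$. Flowing these inclusions by (A) gives $|u^k-u|\leq\epsilon$.

(2) and (3). Fix $t_0>0$. By (C) and (\ref{eq:lipschitz}), $|\nabla_\Sigma^lA|\leq C_lH^{l+1}$ at the regular points of $\{u^k\geq t_0\}$, with $C_l$ independent of $k$. On the regular set the Euclidean gradient decomposes as $\nabla_\Sigma+H^{-1}N\partial_t$, where $\partial_t$ is the derivative along the normal motion. Differentiate $\nabla u^k=N/H$ repeatedly, using the Gauss--Weingarten formulas and the evolution equations of $N$ and $\nabla_\Sigma^lA$. This expresses $\nabla^mu^k$ as a universal polynomial in $N,H^{-1},A,\nabla_\Sigma A,\dots$ (for $m=2$ see \cite[Section 2]{CM3}). Rescaling so that $H=1$ at the point in question, we obtain
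\[
|\nabla^mu^k|\leq C_m'\,|\nabla u^k|^{2-m}\quad\text{on }\{u^k\geq t_0\}\setminus\Sing^k,\qquad m\geq2.
\]
For $m=2$ such a bound also holds on $\Sing^k$, by (B). By (1), a compact subset of $\Omega_0$ lies in $\{u^k\geq t_0\}$ for some $t_0>0$ and all large $k$. So the Arzel\`a--Ascoli theorem and (1) give (2). It follows that $|\nabla u^k|$ has a positive lower bound, for large $k$, on each compact subset of $\Omega_0\setminus\Sing$. All derivatives are then bounded there, which gives (3).

(4) The initial curvatures are uniformly bounded. The inequality $\partial_t|A|^2\leq\Delta|A|^2+2|A|^4$ and the continuation criterion of \cite{H1} therefore keep the flows smooth up to a time $t_1>0$ independent of $k$. For large $k$, then, $\Sing^k$ lies in the compact set $\{u\geq t_1/2\}\subset\Omega_0$. On this set $\nabla u$ is continuous and $\nabla u^k\to\nabla u$ uniformly.
\end{proof}

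\begin{proof}[Proof of Theorem \ref{thm:regular}]
Let $p\in\Omega_0\setminus\Sing$ and $t_0>0$. If $t_0\neq u(p)$, a fixed neighborhood of $(p,t_0)$ misses the flows for all large $k$, by Proposition \ref{prop:convergence}(1). If $t_0=u(p)$, solve $u^k(x)=t$ for the coordinate in the direction of $\nabla u(p)$. By Proposition \ref{prop:convergence}(3) and the implicit function theorem, this presents the flows as graphs in a fixed neighborhood of $(p,t_0)$, and the graphs converge smoothly.
\end{proof}

\section{The singular set in the two-convex case}\label{sec:structure}

From here on $\Sigma_0$ is two-convex. The principal curvatures converge, so $\Sigma_0^k$ is two-convex for large $k$, and (\ref{eq:taylor}) applies to $u^k$ too. Sections \ref{sec:superlevel}--\ref{sec:tubes} contain lemmas that hold for $u$ and its perturbations alike. Their case $k=\infty$ yields Theorem \ref{thm:structure} in Section \ref{sec:curves}.

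\subsection{Superlevel sets}\label{sec:superlevel}

The first lemma uses only the $C^1$ convergence and the local Lipschitz continuity of the gradients.

\begin{lem}\label{lem:connected}
Let $W\subset\Omega_0$ be compact with $\partial W\cap\Sing=\emptyset$, and let $K\subset\operatorname{int}W$ be a compact connected set on which $u$ is constant. Then $K$ has a neighborhood $U\subset W$ with the following property for all large $k$ and all $t$. If $u^k$ has no critical point in $W\cap\{u^k<t\}$, then $U\cap\{u^k\geq t\}$ lies in one component of $W\cap\{u^k\geq t\}$.
\end{lem}

\begin{proof}
Choose $c,d>0$ such that the collar $E=\{x\in W:\dist(x,\partial W)\leq d\}$ misses $K$ and $|\nabla u|>c$ on $E$. Choose a connected neighborhood $U\subset W\setminus E$ of $K$ on which the oscillation of $u$ is less than $cd$. For large $k$, both inequalities hold for $v=u^k$. We may assume that $U\cap\{v\geq t\}\neq\emptyset$, so that $v>t-cd$ on $U$.

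Fix $t'<t$. The field $\nabla v/|\nabla v|^2$ is Lipschitz near the compact set $W\cap\{v\leq t'\}$, and $v$ increases at unit rate along its trajectories. Move each $x\in U\cap\{v\leq t'\}$ along this field for time $t'-v(x)$, and leave the other points of $U$ fixed. No trajectory reaches $\partial W$, since it runs for time less than $cd$ and has speed less than $1/c$ in $E$. We thus have a continuous map $U\to W\cap\{v\geq t'\}$ that fixes $U\cap\{v\geq t\}$. As $U$ is connected, $U\cap\{v\geq t\}$ lies in one component $Z_{t'}$ of $W\cap\{v\geq t'\}$.

The compact connected sets $Z_{t'}$ decrease as $t'\nearrow t$. Their intersection is therefore a connected subset of $W\cap\{v\geq t\}$, and it contains $U\cap\{v\geq t\}$.
\end{proof}

\subsection{Cylindrical points}\label{sec:cylindrical}

By a cylinder we mean a set congruent to $S^{n-2}_{\sqrt{2(n-2)}}\times\R$. A set is \textbf{$\eta$-close} to a cylinder if, in the ball $B_{1/\eta}(0)$, it is a normal graph over that cylinder with $C^1$ norm at most $\eta$. Recall that the entropy of a hypersurface is the supremum of its Gaussian areas over all centers and scales, and that it does not increase along the flow \cite{H2}, \cite{W1}. We use the uniqueness theorem of \cite{CM1} in the following form.

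\begin{thm}[{\cite[Theorem 3.1]{CM2}}]\label{thm:CM}
Given $\eta,\lambda>0$, there is $\epsilon=\epsilon(n,\lambda,\eta)\in(0,\eta]$ with the following property. Let $q$ be a cylindrical point of a mean-convex LSF with entropy at most $\lambda$, and put $M(s)=s^{-1/2}(\Sigma_{u(q)-s}-q)$. If $M(2\tau)$ is $\epsilon$-close to a cylinder, then there is one cylinder to which all the sets $M(s)$, $0<s\leq\tau$, are $\eta$-close.
\end{thm}

For large $k$, the $\Sigma_0^k$ are images of $\Sigma_0$ under uniformly bi-Lipschitz maps. Their area ratios, and hence their entropies, are uniformly bounded. So the same $\epsilon$ serves for all of our flows. Theorem \ref{thm:CM} is used only in the next lemma.

\begin{lem}\label{lem:chord}
Let $p$ be a cylindrical point of $u$, and let $k_i\to\infty$, with $k_i=\infty$ allowed. Suppose that $q_i\to p$ are cylindrical points of $u^{k_i}$ and that
\[
x_i\to p,\qquad x_i\neq q_i,\qquad u^{k_i}(x_i)\geq u^{k_i}(q_i).
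\]
Then every limit point of $(x_i-q_i)/|x_i-q_i|$ lies in $L_p$.
\end{lem}

\begin{proof}
Put $P(x)=-\dist(x,L_p)^2/(2(n-2))$, so that $\mathcal C=\{P=-1\}$ is a cylinder. Define
\[
v_{i,s}(x)=\frac{u^{k_i}(q_i+\sqrt s\,x)-u^{k_i}(q_i)}{s},\qquad M_i(s)=\{v_{i,s}=-1\}.
\]
We claim that
\begin{equation}\label{eq:fill}
\dist(y,M_i(s_i))\to0\quad\text{whenever }y\in\mathcal C\text{ and }s_i\to0.
\end{equation}
Fix $y$, let $\eta>0$ be small in terms of $|y|$, and take $\epsilon$ from Theorem \ref{thm:CM}. If we let first $i\to\infty$ and then $s\to0$, the functions $v_{i,s}$ converge to $P$ in $C^1(B_{2/\epsilon})$. This follows from Proposition \ref{prop:convergence}(2) and the twice differentiability of $u$ at $p$. So there is $\tau>0$ such that $M_i(\tau)$ and $M_i(2\tau)$ are $\epsilon$-close to $\mathcal C$ for all large $i$. By Theorem \ref{thm:CM}, the sets $M_i(s)$, $s\leq\tau$, are $\eta$-close to one cylinder $\mathcal C_i$. Passing from $y$ to $M_i(\tau)$, then to $\mathcal C_i$, and then to $M_i(s)$, we find $\dist(y,M_i(s))\leq3\eta$ for all $s\leq\tau$. This proves (\ref{eq:fill}).

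Suppose now that, along a subsequence, $(x_i-q_i)/|x_i-q_i|\to e\notin L_p$. Choose $\mu>0$ with $y=\mu e\in\mathcal C$, and put $s_i=|x_i-q_i|^2/\mu^2$. The points $(x_i-q_i)/\sqrt{s_i}$ converge to $y$, and $v_{i,s_i}\geq0$ at these points. By (\ref{eq:fill}), $v_{i,s_i}=-1$ at other points converging to $y$. But $\nabla v_{i,s_i}(0)=0$ and the Hessians are uniformly bounded by Proposition \ref{prop:convergence}(2), so the $v_{i,s_i}$ are uniformly Lipschitz near $y$. This is a contradiction.
\end{proof}

\subsection{Tubes}\label{sec:tubes}

Given a set $V$ and a function $\zeta$, we write $V_I=V\cap\zeta^{-1}(I)$ for $I\subset\R$, and we call $V_s=V\cap\zeta^{-1}(s)$ a \textbf{slice}.

\begin{lem}\label{lem:tube}
Let $K\subset\Sing$ be a cylindrical point or a compact embedded $C^1$ arc of cylindrical points, and let $T$ be the value of $u$ on $K$. There are a constant $C$ and a $C^1$ function $\zeta:\R^n\to\R$, injective on $K$ and affine if $K$ is a point, such that every sufficiently small compact neighborhood $V\subset\Omega_0$ of $K$ has the following properties.
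\begin{enumerate}
\item For large $k$, if $q\in V$ is a cylindrical point of $u^k$ and $x\in V$ satisfies $u^k(x)\geq u^k(q)$, then
\begin{equation}\label{eq:key}
|x-q|\leq C\,|\zeta(x)-\zeta(q)|.
\end{equation}
\item $u<T$ on $V_{\zeta(K)}\setminus K$. Moreover, there is a bounded open interval $I\supset\zeta(K)$ such that $u<T$ on the compact set $\Gamma=\partial V\cap\zeta^{-1}(\bar I)$.
\end{enumerate}
\end{lem}

\begin{proof}
If $K=\{p\}$, let $\zeta(x)=(x-p)\cdot e$ for a unit vector $e\in L_p$. If $K$ is an arc, let $\zeta$ be a $C^1$ extension of its arclength parameter; the tangent line of $K$ at $p$ is $L_p$ by (\ref{eq:taylor}). In both cases $\zeta$ is injective on $K$, and $\nabla\zeta(p)$ is not orthogonal to $L_p$ for any $p\in K$.

Suppose that (1) fails for every $C$ and every neighborhood. Then there are $k_i\to\infty$ and pairs $x_i\neq q_i$ as in (1), whose distances from $K$ tend to zero, such that
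\[
\frac{|\zeta(x_i)-\zeta(q_i)|}{|x_i-q_i|}\to0.
\]
Along a subsequence, $x_i$ and $q_i$ converge to points of $K$ with the same value of $\zeta$, and hence to the same point $p$. By Lemma \ref{lem:chord}, along a further subsequence the ratio tends to $|\nabla\zeta(p)\cdot e|$ for a unit vector $e\in L_p$. This limit is positive, a contradiction. So (1) holds in some neighborhood of $K$, and therefore in every smaller one.

Each slice over $\zeta(K)$ contains a point of $K$, so (\ref{eq:key}) with $k=\infty$ gives the first assertion of (2). In particular $u<T$ on $\partial V\cap\zeta^{-1}(\zeta(K))$, and the second assertion follows from the compactness of $\partial V$.
\end{proof}

We call such a $V$, with its $\zeta$, $I$ and $\Gamma$, a \textbf{tube} about $K$. The next lemma describes the arrival time in a tube that contains only one critical value.

\begin{lem}\label{lem:slices}
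Let $V$ be a tube, and let $k$ be so large that $V\subset\Omega_0^k$ and (\ref{eq:key}) holds. Put $v=u^k$, $Q=\Sing^k\cap V$ and $J=\zeta(Q)$. Suppose that $t$ is a number such that $v<t$ on $\Gamma$, $v=t$ on $Q$, and all points of $Q$ are cylindrical.
\begin{enumerate}
\item The map $\zeta:Q\to J$ has a Lipschitz inverse, and $v\leq t$ on $V_J$.
\item Let $a<b$ be points of $I$ with $v\leq t$ on $V_a\cup V_b$. Then $v\leq t$ on $V_{[a,b]}$, and $v<t$ on $V_s$ for each $s\in(a,b)\setminus J$.
\item Let $q\in Q$ and $s=\zeta(q)\in I$. Each exit $e$ of $q$ satisfies $\nabla\zeta(q)\cdot e\neq0$; call it \textbf{upper} or \textbf{lower} according as this number is positive or negative. Then $q$ has no upper exit if and only if $v\leq t$ on $V_{[s,s']}$ for some $s'>s$. The symmetric statement holds for lower exits.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is immediate from (\ref{eq:key}).

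For (2), note that the boundary of the compact set $V_{[a,b]}$ lies in $V_a\cup V_b\cup\Gamma$, where $v\leq t$. A maximum value larger than $t$ would be attained in the interior and would be a second critical value. So $v\leq t$ on $V_{[a,b]}$. A point of $V_{(a,b)}$ at which $v=t$ is not on $\Gamma$. It is therefore an interior maximum, and it belongs to $Q$.

For (3), note that $q\notin\Gamma$, so $q$ is interior to $V$. By (\ref{eq:key}), each exit satisfies $|\nabla\zeta(q)\cdot e|\geq1/C$. An upper exit provides points $x_i\in V$ with $v(x_i)>t$ and $\zeta(x_i)\searrow s$. Conversely, such points differ from $q$ and converge to $q$ by (\ref{eq:key}), and any limit of their directions from $q$ is an upper exit.
\end{proof}

\subsection{Points and curves}\label{sec:curves}

We can now determine $\Sing$ near each of its points.

\begin{proof}[Proof of Theorem \ref{thm:structure}]
The set $\Sing$ is compact, and round points are isolated in it. So it suffices to show that near a cylindrical point $p$, the set $\Sing$ is either $\{p\}$ or an embedded $C^1$ arc, possibly ending at $p$.

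Let $T=u(p)$, and choose $T'\in(0,T)$ such that $[T',T)$ contains no singular time. Apply Lemma \ref{lem:connected} with $W=\{u\geq T'\}$, $K=\{p\}$, $k=\infty$ and $t=T$. We obtain a neighborhood $U$ of $p$ and a connected set $Z\subset\{u\geq T\}$ containing $U\cap\{u\geq T\}$. Take a tube $V\subset U$ about $p$ so small that $T$ is the only critical value of $u$ in $V$. Then $Q=\Sing\cap V$ lies in $Z$. A round point of $Q$ would be an isolated point of $Z$ different from $p$, which is impossible. Hence Lemma \ref{lem:slices} applies with $t=T$.

We claim that $J\cap I$ has at most two components, where $J=\zeta(Q)$. Otherwise there are
\[
c_0<s_1<c_1<s_2<c_2\quad\text{with }c_0,c_1,c_2\in J\cap I\text{ and }s_1,s_2\notin J.
\]
By Lemma \ref{lem:slices}(1) and (2), applied on $[c_0,c_2]$, we have $u<T$ on $V_{s_1}\cup V_{s_2}\cup\Gamma$. Thus $Z$ misses the boundary of $V_{[s_1,s_2]}$. But $Z$ is connected and contains points both inside and outside this set, namely the points of $Q$ over $c_1$ and $c_0$. This proves the claim.

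It follows that near $\zeta(p)$ the compact set $J$ agrees with a closed interval $J_0\subset J$, possibly a single point. So near $p$, $\Sing$ is the image of the Lipschitz map $\gamma=(\zeta|_Q)^{-1}$ on $J_0$. If $J_0$ is not a point, fix $s\in J_0$ and consider
\[
\frac{\gamma(s')-\gamma(s'')}{s'-s''}\qquad\text{as }s',s''\to s\text{ in }J_0,\quad s'\neq s''.
\]
These vectors are bounded, and their inner product with the constant vector $\nabla\zeta$ equals $1$. By Lemma \ref{lem:chord}, their limit points lie in $L_{\gamma(s)}$. That line contains at most one vector with this inner product, so the quotients converge. Since both $s'$ and $s''$ are free to vary, $\gamma$ is $C^1$. Finally $\nabla\zeta\cdot\gamma'=1$, so $\gamma$ is an embedding.
\end{proof}

\section{Persistence of the types}\label{sec:types}

In this section we assume the hypotheses of Theorem \ref{thm:types}. The theorem follows from Propositions \ref{prop:vanishing} and \ref{prop:saddle} below, since $\Sing$ has finitely many components.

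We have already noted that $\Sigma_0^k$ is two-convex for large $k$, and Proposition \ref{prop:convergence}(4) gives $\Sing^k\subset\bigcup_j\Sing_j^\delta$. By hypothesis (1), $u^k$ then has finitely many critical values. So Theorem \ref{thm:structure} applies to it, and its singular components have well-defined types. Fix $j$ and put
\[
K=\Sing_j,\qquad T=u(K),\qquad K^k=\Sing^k\cap\Sing_j^\delta.
\]
The sets $\Sing_j^\delta$ are open and disjoint, so $K^k$ is a union of components of $\Sing^k$. By Proposition \ref{prop:convergence}(4), $K^k$ lies in any given neighborhood of $K$ once $k$ is large. When $K^k\neq\emptyset$, let $T_k$ be the value of $u^k$ on it. Then $T_k\to T$ by Proposition \ref{prop:convergence}(1).

\subsection{The vanishing type}

A singular curve consists of cylindrical points, since round points are isolated. Applying Lemma \ref{lem:tube}(2) to its subarcs shows that all its points other than endpoints are local maxima. Hence a component is of the vanishing type exactly when it consists of local maxima.

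\begin{prop}\label{prop:vanishing}
If $K$ is of the vanishing type, then for large $k$ the set $K^k$ is nonempty, connected and of the vanishing type.
\end{prop}

\begin{proof}
Choose a compact neighborhood $W\subset\Sing_j^\delta\cap\Omega_0$ of $K$ such that $u\leq T$ on a neighborhood of $W$. Any point of $W$ with $u=T$ is critical, so $u<T$ on $\partial W$. For large $k$, the maximum of $u^k$ on $W$ is therefore attained only in the interior. It follows that $K^k\neq\emptyset$, that $T_k=\max_Wu^k$, and that
\[
K^k=W\cap\{u^k\geq T_k\}.
\]
This set consists of local maxima. For large $k$ it lies in the neighborhood $U$ of Lemma \ref{lem:connected}, so that lemma, with $t=T_k$, shows that it is connected.
\end{proof}

\subsection{The splitting and bumpy types}

Suppose that in Lemma \ref{lem:slices} the set $J$ is an interval $[a,b]\subset I$, with $a=b$ allowed. By parts (1) and (3) of that lemma, $Q$ is a point or an arc, and its only possible exits are a lower one over $a$ and an upper one over $b$. Thus $Q$ is of the vanishing, bumpy or splitting type according as none, one or both of these exits are present. In particular, a saddle at the end of an arc is one-sided.

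\begin{prop}\label{prop:saddle}
If $K$ is of the splitting or bumpy type, then for large $k$ the set $K^k$ is nonempty, connected and of the same type.
\end{prop}

\begin{proof}
Here $K$ is a cylindrical point or an arc of cylindrical points. Take a tube $V\subset\Sing_j^\delta$ about $K$, so that $\Sing\cap V=K$, and write $\zeta(K)=[a,b]$. Let $U$ be given by Lemma \ref{lem:connected} with $W=V$. Its conclusion persists when $U$ is made smaller, so we may assume that $U\subset V_I$.

Choose $s_+\in I$ with $s_+>b$ as follows.
\begin{itemize}
\item If $K$ has an upper exit, fix $w_+\in U$ with $u(w_+)>T$ and $\zeta(w_+)>b$, and put $s_+=\zeta(w_+)$.
\item If it has none, use Lemma \ref{lem:slices}(3) and (2) to fix $s_+$ with $u<T$ on $V_{s_+}$.
\end{itemize}
Choose $s_-<a$, and $w_-$ if there is a lower exit, in the same way. At least one of the points $w_\pm$ is defined.

\smallskip
\emph{Step 1: $K^k\neq\emptyset$.} For the bumpy type this is hypothesis (2). For the splitting type both points $w_\pm$ are defined, and we fix $t$ with $T<t<\min u(w_\pm)$. Since $u\leq T$ on $V_a$, for large $k$ we have $u^k<t$ on $V_a$ and $u^k(w_\pm)>t$. If $K^k$ were empty, Lemma \ref{lem:connected} would give a connected subset of $V\cap\{u^k\geq t\}$ containing $w_-$ and $w_+$. Such a set meets $V_a$, a contradiction.

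\smallskip
\emph{Step 2: $K^k$ is connected.} Take $k$ so large that $K^k\subset U\cap V_{(s_-,s_+)}$, and that the strict inequalities above, at $w_\pm$, on $V_{s_\pm}$ and on $\Gamma$, hold with $u^k,T_k$ in place of $u,T$. By Lemma \ref{lem:connected} with $t=T_k$, there is a connected set
\[
Z\subset V\cap\{u^k\geq T_k\}
\]
containing $K^k$ and whichever of $w_\pm$ are defined. Since $Z$ is not a single point, it has no isolated points, and so $K^k$ contains no round point. Hence Lemma \ref{lem:slices} applies with $Q=K^k$ and $t=T_k$.

Let $a_k$ and $b_k$ be the smallest and largest points of $J=\zeta(K^k)$. The connected set $Z$ meets every slice $V_s$ with $a_k<s<b_k$. By Lemma \ref{lem:slices}(1) and (2), every such $s$ belongs to $J$. Thus $J=[a_k,b_k]$, and $K^k$ is a point or an arc.

\smallskip
\emph{Step 3: the exits agree.} Suppose that $K$ has no upper exit. Then $u^k\leq T_k$ on $V_{b_k}\cup V_{s_+}$, and hence on $V_{[b_k,s_+]}$ by Lemma \ref{lem:slices}(2). By Lemma \ref{lem:slices}(3), $K^k$ has no upper exit.

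Suppose that $K$ has an upper exit. Then $Z$ contains $w_+$, so it meets every slice $V_s$ with $b_k<s<s_+$. If $K^k$ had no upper exit, Lemma \ref{lem:slices}(3) and (2) would give $u^k<T_k$ on $V_s$ for $s$ slightly larger than $b_k$, a contradiction.

The same argument applies to lower exits. Therefore $K^k$ and $K$ are of the same type.
\end{proof}

This completes the proof of Theorem \ref{thm:types}.

\end{document}
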